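\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\bv}{\mathbf v}

\title{Half line evolution equations with dynamic boundary conditions:\\ a short proof of existence, unicity and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith and Toh reduce half line problems with time dependent boundary forms to a system of fractional ordinary differential equations.
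Their main result is that a fractional power series solving this system yields a unique solution of the original problem, which is approximated by truncating the series.
We give a short and self contained proof.
Once the whole line evolution of the initial datum is subtracted, their contour integral becomes an absolutely convergent inverse Laplace transform, and their system says that the growing spatial modes are absent.
One argument covers all orders and all admissible coefficients.
It also shows that the error decays geometrically, with all its derivatives, uniformly in space and time.
This includes the dispersive cases in which convergence had been proved only pointwise in space.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the initial dynamic boundary value problem (IdBVP)
\begin{subequations}\label{IdBVP}
\begin{align}
[\partial_t+a(-\ri\partial_x)^n]q(x,t)&=0, & (x,t)&\in(0,\infty)\times(0,T),\label{PDE}\tag{\theparentequation.PDE}\\
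q(x,0)&=q_0(x), & x&\in[0,\infty),\label{IC}\tag{\theparentequation.IC}\\
\sum_{j=0}^{n-1}b_{kj}(t)\partial_x^jq(0,t)&=h_k(t), & t&\in[0,T],\ 1\le k\le N,\label{dBC}\tag{\theparentequation.dBC}
\end{align}
\end{subequations}
posed on $\Omega=[0,\infty)\times[0,T]$, with $n\ge2$ and $|a|=1$.
Either $n$ is even, $\Re a\ge0$ and $N=n/2$, or $n$ is odd, $a=\pm\ri$ and $N=(n\pm1)/2$.
The only consequence of these criteria that we need is
\begin{equation}\label{sign}
\Re(a\xi^n)\ge0\qquad\text{for all }\xi\in\RR.
\end{equation}
The datum $q_0$ is the restriction of a Schwartz function and is compatible with~\eqref{dBC} at $t=0$.
The coefficients $b_{kj}$ are bounded.
The model case is the following.

\begin{prob*}[Heat equation with a dynamic Robin condition]
Given $b$ and $q_0$ with $b(0)q_0(0)+q_0'(0)=0$, find $q$ such that
\begin{equation}\label{heat}
q_t=q_{xx},\qquad q(x,0)=q_0(x),\qquad b(t)q(0,t)+q_x(0,t)=0.
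\end{equation}
\end{prob*}

Smith and Toh~\cite{ST} treat problem~\eqref{IdBVP} by the Fokas transform method~\cite{Fok}.
They express the map from data to unknown boundary values (D to N map) as a system of Caputo fractional differential equations.
Supposing that this system is solved by power series in $t^{1/n}$, they substitute the partial sums into a contour integral, the Ehrenpreis form, to obtain approximate solutions $q_U$.
Their general theorems~\cite[theorems~5.2 and~5.3]{ST} assert that the IdBVP then has a solution $q$, that $q$ is unique if the solution of the system is unique, and that $q_U\to q$.
The convergence is uniform on $\Omega$ if $\Re a>0$, or if $n$ is odd and $a=-\ri$.
Otherwise it is uniform in $t$ and pointwise in $x$.

We know of no other proof of these theorems.
The proof in~\cite{ST} rests on a sketched convergence result for oscillatory integrals, and on a theorem of Fokas and Sung~\cite{FS} on the attainment of boundary values.
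The error is then studied separately at $x=0$, at fixed $x$ by tempered distributions, away from $x=0$ by kernel estimates, and near $x=0$ by equicontinuity.

The proof below needs none of these steps.
We write the Ehrenpreis form as the whole line evolution of $q_0$ plus an absolutely convergent inverse Laplace transform, whose kernel is bounded by $\re^T$ on all of $\Omega$.
Convergence follows from that bound.
The boundary values are attained because the $n$th roots of unity sum to zero.
Unicity comes from a first order ordinary differential equation in $x$.
Smith and Toh avoid the temporal Laplace transform because it appears to require control of the solution for all time.
Here only explicit functions are transformed over $[0,\infty)$, and an unknown solution is transformed only over $[0,T]$.

The ingredients are classical.
Separation of growing from decaying modes after a Laplace transform underlies the theory of mixed problems, as in Hersh~\cite{Her}.
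Subtracting a whole line solution and correcting it with a boundary integral is the approach of Bona, Sun and Zhang~\cite{BSZ} and of Colliander and Kenig~\cite{CK}, the latter using Riemann-Liouville integrals.
Fokas and Wang~\cite{FW} give the D to N map in terms of fractional integrals, at arbitrary order, when some of the boundary values are prescribed.
The use of a finite Laplace transform to prove unicity is due to Lyubich~\cite{Lyu}; see also~\cite[\S4.1]{Paz}.
The device of splitting a transform into explicit powers and a rapidly decaying remainder appears in rigorous verifications of the Fokas method such as~\cite{CKMO}.
What is new here is the reduction of the theorems of~\cite{ST} to these tools, and the stronger convergence that results.

\subsection*{Layout of paper}

In \S\ref{sec:method} we set up the method and prove everything that does not involve the boundary conditions.
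Problem~\eqref{heat} is solved in \S\ref{sec:heat}.
The main results are theorems~\ref{thm:main} and~\ref{thm:unique} in \S\ref{sec:general}.
In \S\ref{sec:conclusion} we compare our conventions with those of~\cite{ST}.
The appendical \S\ref{sec:app} contains a classical lemma on Laplace transforms, with its proof.

\section{Half line Laplace transform method}\label{sec:method}

\subsection{Overview and notation}

Sums over $j$ run from $0$ to $n-1$ unless otherwise indicated, and $y,z,\eta$ denote vectors with components indexed by $j$.

\begin{defn}\label{def:solution}
Solutions are classical.
That is, $q$ is continuous on $\Omega$, and the derivatives $\partial_tq$ and $\partial_x^jq$, $j\le n$, are continuous in its interior.
For $j<n$, the derivative $\partial_x^jq$ is continuous up to $\{0\}\times(0,T)$, and the \emph{boundary value} $\partial_x^jq(0,\cdot)$ is absolutely continuous on $[0,T]$.
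A solution is \emph{tame} if $\sup_t\int_0^\infty\re^{-Kx}|q(x,t)|\D x<\infty$ for some $K\ge0$.
\end{defn}

\begin{defn}
A function is \emph{$\frac1n$ analytic} if $f(t)=\sum_{u\ge0}f_ut^{u/n}$ on $[0,T]$, where
\[
\|f\|_r:=\sum_{u\ge0}|f_u|r^{u/n}<\infty\qquad\text{for some }r>T.
\]
For a vector, $\|\cdot\|_r$ is the sum over its components.
\end{defn}

Write $\tilde f(s)=\int_0^\infty\re^{-st}f(t)\D t$ and let $\sigma=s^{1/n}$ be the principal root.
Let $J^0$ be the identity and, for $l\ge1$, let
\[
J^lf(t)=\frac1{\Gamma(l/n)}\int_0^t(t-\tau)^{l/n-1}f(\tau)\D\tau .
\]
We use the standard rules~\cite{KST}
\[
\widetilde{t^\gamma}=\Gamma(1+\gamma)s^{-1-\gamma},\qquad
\widetilde{J^lf}=\sigma^{-l}\tilde f,\qquad
J^lJ^m=J^{l+m},\qquad
J^nf(t)=\int_0^tf .
\]
They show that $J=J^1$ is injective on $L_1[0,T]$ and preserves $\frac1n$ analyticity.
The Caputo derivative is $\mathrm D^{l/n}f=J^{n-l}f'$ for $0<l<n$, and $\mathrm D^0$ is the identity.

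Let $\mu$ range over the $n$ roots of $a(-\ri\mu)^n=-1$.
For any one of them, equation~\eqref{PDE} reads $\partial_x^nq=\mu^n\partial_tq$.
If $\Re s>0$, then the numbers
\begin{equation}\label{map}
\la=-\ri\mu\sigma
\end{equation}
are the $n$ solutions of $a\la^n=-s$, and by~\eqref{sign} none of them is real.
So $\Re(\mu\sigma)$ never vanishes for $\Re s>0$, and therefore has the sign of $\Re\mu$.
Put $M_\pm=\{\mu:\pm\Re\mu>0\}$ and
\[
D_R=\{\la:\Im\la>0,\ |\la|>R,\ \Re(a\la^n)<0\}.
\]
For $\mu\in M_+$, the map~\eqref{map} takes the right half plane into the lower half plane.
For $\mu\in M_-$ it takes the right half plane onto a sector of $D_0$, and each sector arises once.

We now recall the two objects introduced in~\cite{ST}.
Let $\hat q_0(\la)=\int_0^\infty\re^{-\ri\la x}q_0(x)\D x$ and $c_j(\la)=-a\la^n/(\ri\la)^{j+1}$.
Under~\eqref{map}, $c_j(\la)=s(\mu\sigma)^{-j-1}$.

\begin{defn}
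A vector $y$ of absolutely continuous functions on $[0,T]$ solves the \emph{D to N system} if $y_j(0)=q_0^{(j)}(0)$, if $\sum_jb_{kj}y_j=h_k$ for each $k$, and if, for each $\mu\in M_+$ and almost every $t$,
\begin{equation}\label{system}
\sum_j\mu^{-j-1}\mathrm D^{(n-1-j)/n}y_j(t)=g_\mu(t):=\frac1{2\pi\ri}\int_{-\ri\infty}^{\ri\infty}\re^{st}\bigg[\hat q_0(-\ri\mu\sigma)-\sum_{j=0}^{n-2}\frac{q_0^{(j)}(0)}{(\mu\sigma)^{j+1}}\bigg]\D s .
\end{equation}
\end{defn}

The integral is a principal value.
This is~\cite[equation~(5.4)]{ST} with $s=-\ri\rho$ and $\mu=\ri\re^{\ri\theta_k}$; see remark~\ref{rmk:sequential} for the sequential notation used there.

The \emph{Ehrenpreis form} with boundary values $\eta$ is
\begin{equation}\label{Q}
Q[\eta](x,t)=\frac1{2\pi}\int_{-\infty}^\infty\re^{\ri\la x-a\la^nt}\hat q_0(\la)\D\la-\frac1{2\pi}\int_{\partial D_R}\re^{\ri\la x-a\la^nt}\sum_jc_j(\la)F[\eta_j](\la)\D\la ,
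\end{equation}
where $F[f](\la)=\int_0^T\re^{a\la^n\tau}f(\tau)\D\tau$ and $\partial D_R$ is positively oriented.
Both integrals are truncated to $|\la|\le L$, and the limit $L\to\infty$ is taken jointly.
The second integrand is entire, so we may take $R=0$.
At the corners $(0,0)$ and $(0,T)$, we define $Q[\eta]$ by continuity; see remark~\ref{rmk:corner}.

The whole proof is organised around the \emph{amplitudes}
\[
\Lambda_\mu z=\frac1n\sum_j\mu^{-j}J^jz_j,\qquad
\widetilde{\Lambda_\mu z}=\frac1n\sum_j(\mu\sigma)^{-j}\tilde z_j .
\]
Because $\sum_\mu\mu^l=0$ for $0<|l|<n$, they satisfy
\begin{equation}\label{inversion}
\sum_{\mu\in M_+\cup M_-}\mu^j\Lambda_\mu z=J^jz_j,\qquad 0\le j<n .
\end{equation}
Thus $\widetilde{\Lambda_\mu z}$ is the coefficient of the mode $\re^{\mu\sigma x}$ in the solution of $f^{(n)}=\mu^nsf$ with $f^{(j)}(0)=\tilde z_j$.
We show that equations~\eqref{system} remove the growing modes, and that formula~\eqref{Q} sums the decaying ones.

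\subsection{Removal of the initial datum}

Extend $q_0$ to a Schwartz function $\phi$ on $\RR$, and put
\[
\Phi(\xi)=\int_{-\infty}^\infty\re^{-\ri\xi x}\phi(x)\D x,\qquad
\Phi_-(\la)=\int_{-\infty}^0\re^{-\ri\la x}\phi(x)\D x,\qquad
v(x,t)=\frac1{2\pi}\int_{-\infty}^\infty\re^{\ri\xi x-a\xi^nt}\Phi(\xi)\D\xi .
\]
By~\eqref{sign}, $v$ is smooth on $\RR\times[0,\infty)$ with all derivatives bounded, and it satisfies~\eqref{PDE} and~\eqref{IC}.
Let $\bv$ be the vector of its boundary values $v_j=\partial_x^jv(0,\cdot)$.

For $\Re s>0$ and $\la=-\ri\mu\sigma$, summing a geometric progression gives
\[
\sum_jc_j(\la)(\ri\xi)^j=\frac{s+a\xi^n}{\ri(\la-\xi)},\qquad\text{while}\qquad
\tilde v_j(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{(\ri\xi)^j\Phi(\xi)}{s+a\xi^n}\D\xi .
\]
Hence
\begin{equation}\label{free}
\sum_jc_j(\la)\tilde v_j(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\Phi(\xi)}{\ri(\la-\xi)}\D\xi=
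\begin{cases}\hat q_0(\la)&\text{if }\mu\in M_+,\\-\Phi_-(\la)&\text{if }\mu\in M_-.\end{cases}
\end{equation}
The last equality follows on inserting the Fourier inversion formula for $\phi$ into the definitions of $\hat q_0$ and $\Phi_-$.

\begin{lem}\label{lem:system}
Let $y$ be absolutely continuous on $[0,T]$ with $y_j(0)=q_0^{(j)}(0)$, and let $\mu\in M_+$.
Then equation~\eqref{system} holds if and only if $\Lambda_\mu(y-\bv)=0$ on $[0,T]$.
\end{lem}

\begin{proof}
Denote the left side of~\eqref{system} by $\mathcal D_\mu y$.
For $j\le n-2$, the Laplace transform of $J^{j+1}v_j'$ is $\sigma^{-j-1}(s\tilde v_j-q_0^{(j)}(0))$.
So, by~\eqref{free}, the bracket in~\eqref{system} is the Laplace transform of $\mathcal D_\mu\bv$.
On the closed right half plane the bracket is continuous except at $0$, is $O(|s|^{1/n-1})$ near $0$, and tends to zero at infinity.
We may therefore move the path to $\Re s=1$.
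As $\mathcal D_\mu\bv$ is $C^1$ for $t>0$, Laplace inversion gives $g_\mu=\mathcal D_\mu\bv$.

So~\eqref{system} says that $\mathcal D_\mu(y-\bv)=0$.
For any absolutely continuous $z$, we have $J^{n-1}J^{j+1}z_j'=J^j(z_j-z_j(0))$, whence
\begin{equation}\label{integrated}
J^{n-1}\mathcal D_\mu z=\frac n\mu\Lambda_\mu z-\sum_{j=0}^{n-2}\mu^{-j-1}z_j(0)J^j1 .
\end{equation}
Take $z=y-\bv$, which vanishes at $0$, and use the injectivity of $J$.
\end{proof}

\subsection{Validity of the solution representation}

Call $f\in C^m[0,\infty)$ \emph{$m$ flat} if $f^{(m)}$ is bounded and $f^{(l)}(0)=0$ for $l<m$.
Integration by parts then gives
\begin{equation}\label{flat}
|\tilde f(s)|\le\|f^{(m)}\|_\infty|s|^{-m},\qquad\Re s\ge1 .
\end{equation}
Call $f$ \emph{admissible} if, for arbitrarily large $m$, it is the sum of an $m$ flat function and a finite linear combination of the powers $t^{u/n}$, $u\ge1$.
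Then $\tilde f(s)=O(|s|^{-1-1/n})$ for $\Re s\ge1$, and $J^nf$ is also admissible.
Both terms apply to vectors componentwise.

For $z$ admissible, or $m$ flat with $m\ge2$, define
\begin{equation}\label{P}
P[z](x,t)=\frac1{2\pi\ri}\int_{1-\ri\infty}^{1+\ri\infty}\sum_{\mu\in M_-}\re^{st+\mu\sigma x}\,\widetilde{\Lambda_\mu z}(s)\D s .
\end{equation}
On the path of integration, $|\sigma|\ge1$ and
\begin{equation}\label{kernel}
|\re^{st+\mu\sigma x}|\le\re^T\qquad\text{for all }(x,t)\in\Omega,\ \mu\in M_- .
\end{equation}

\begin{prop}\label{prop:P}
\leavevmode
\begin{enumerate}
\item\label{P1} If $z$ is $m$ flat and $\alpha+\beta/n\le m-2$, then $\partial_t^\alpha\partial_x^\beta P[z]$ is continuous on $\Omega$ and bounded by $\re^T\sum_j\|z_j^{(m)}\|_\infty$.
\item\label{P2} If $z$ is admissible, then $P[z]$ is bounded and continuous on $\Omega$ and vanishes at $t=0$. It is smooth on $[0,\infty)\times(0,T]$ and satisfies~\eqref{PDE}.
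\item\label{P3} If, in addition, $\Lambda_\mu z=0$ on $[0,T]$ for all $\mu\in M_+$, then $\partial_x^jP[z](0,t)=z_j(t)$ for $0<t\le T$ and $0\le j<n$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{P1}.
By~\eqref{flat} and~\eqref{kernel}, the differentiated integrand is at most $\re^T|s|^{-2}\sum_j\|z_j^{(m)}\|_\infty$, and $|s|^{-2}$ has integral $\pi$ along the path.

\ref{P2}.
The integral converges absolutely and uniformly on $\Omega$.
At $t=0$ it vanishes, by closing the path to the right.
Each exponential in~\eqref{P} solves~\eqref{PDE}, so it remains only to justify differentiation under the integral.
Statement~\ref{P1} does so for the flat part of $z$, to any desired order.

The powers of $t$ contribute finitely many integrals of $\re^{st+\mu\sigma x}s^{-1-\gamma}$ with $\gamma>0$.
For $t>0$, we bend their path onto the rays $s=1+r(-1\pm\ri)$, $r\ge0$.
To justify this, join the two paths by the segments $\Im s=\pm L$, which have length $L$.
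On them, the derivative of $\Re(st+\mu\sigma x)$ with respect to $\Re s$ is at least $t-xL^{1/n-1}$, which is positive for large $L$.
So~\eqref{kernel} persists along the segments, and they contribute $O(L^{-\gamma})$.
On the rays the exponential is $O(\re^{-rt/2})$, locally uniformly in $x\ge0$ and $t>0$, so we may differentiate freely.

\ref{P3}.
Replacing $z$ by $J^nz$ divides the integrand in~\eqref{P} by $s$.
Hence $\partial_tP[J^nz]=P[z]$, and $\partial_x^jP[J^nz]$ is given by an absolutely convergent integral.
At $x=0$, Laplace inversion gives
\[
\partial_x^jP[J^nz](0,\cdot)=J^{n-j}\sum_{\mu\in M_-}\mu^j\Lambda_\mu z=J^nz_j\qquad\text{on }[0,T].
\]
For the second equality, add the vanishing terms with $\mu\in M_+$ and use~\eqref{inversion}.
Now differentiate in $t$; statement~\ref{P2} allows the derivatives to be interchanged.
\end{proof}

For $r>T$, fix $T'\in(T,r)$ and a smooth cutoff $\chi$ equal to $1$ on $[0,T]$ and to $0$ on $[T',\infty)$.
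Suppose that $\|f\|_r<\infty$ and that $f$ has no terms with $u\le nm$.
For $u>nm$ and $l\le m$, the $l$th derivative of $t^{u/n}$ is bounded on $[0,T']$ by $u^l(T')^{u/n-l}\le Cr^{u/n}$.
Therefore
\begin{equation}\label{tail}
\chi f\text{ is $m$ flat, and}\quad\|(\chi f)^{(m)}\|_\infty\le C\|f\|_r ,
\end{equation}
with $C$ independent of $f$.

\begin{prop}\label{prop:Q}
Suppose that $r>T$, $\|\eta\|_r<\infty$ and $\eta_j(0)=q_0^{(j)}(0)$ for each $j$.
\begin{enumerate}
\item\label{Q1} The vector $\chi\eta-\bv$ is admissible, and $Q[\eta]=v+P[\chi\eta-\bv]$ on $\Omega$.
\item\label{Q2} If $\|\eta^*\|_r<\infty$ and $\eta-\eta^*$ has no terms with $u\le nm$, then, for $\alpha+\beta/n\le m-2$,
\[
\sup_\Omega\big|\partial_t^\alpha\partial_x^\beta(Q[\eta]-Q[\eta^*])\big|\le C\|\eta-\eta^*\|_r ,
\]
where $C$ depends only on $n,m,r,T$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{Q1}.
Let $\eta^0$ consist of the terms of $\eta$ with $u\le nm$, and let $\bv^0$ be the Taylor polynomial of $\bv$ of degree $m$.
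Then $\eta^0-\bv^0$ has no constant term, and $\chi(\eta-\eta^0)$, $(\chi-1)\eta^0$ and $\bv^0-\bv$ are $m$ flat.
These four vectors sum to $z:=\chi\eta-\bv$, which is therefore admissible.

Fix $(x,t)\in\Omega$ other than the two corners.
On the real line, $\hat q_0=\Phi-\Phi_-$, and $\Phi$ contributes $v$ to~\eqref{Q}.
The function $\Phi_-$ is holomorphic in the upper half plane and is $O(1/|\la|)$ on its closure.
In the sectors of that half plane outside $D_0$, the factor $\re^{\ri\la x-a\la^nt}$ is bounded and tends to zero along each interior ray.
By dominated convergence, large arcs in these sectors contribute $o(1)$, so the integral of the $\Phi_-$ term may be moved to $\partial D_0$:
\[
Q[\eta]=v-\frac1{2\pi}\int_{\partial D_0}\re^{\ri\la x-a\la^nt}\Big[\Phi_-(\la)+\sum_jc_j(\la)F[\eta_j](\la)\Big]\D\la .
\]
The bracket is $O(1/|\la|)$ on the closure of $D_0$, by one integration by parts in $F$.

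Parametrise each sector by~\eqref{map}, so that $\mathrm d\la=-\ri\mu\sigma\D s/(ns)$ and $s$ descends the imaginary axis.
The new integrand is $O(1/|s|)$ in the strip $0\le\Re s\le1$, with an integrable singularity at $0$, so we may move the path to $\Re s=1$.
There~\eqref{free} applies, and we obtain
\[
Q[\eta]=v+\frac1{2\pi\ri}\int_{1-\ri\infty}^{1+\ri\infty}\sum_{\mu\in M_-}\re^{st+\mu\sigma x}\,\frac1n\sum_j(\mu\sigma)^{-j}\Big[\tilde z_j(s)-\int_T^\infty\re^{-s\tau}\chi(\tau)\eta_j(\tau)\D\tau\Big]\D s .
\]
The terms $\tilde z_j$ give $P[z]$.
The inner integral is $\re^{-sT}O(1/|s|)$ for $\Re s\ge1$.
In that half plane, $\re^{s(t-T)+\mu\sigma x}$ is bounded and tends to zero along each interior ray.
Closing the path to the right therefore shows that the inner integral contributes nothing.
As $v+P[z]$ is continuous, the identity extends to the corners.

\ref{Q2}.
By statement~\ref{Q1}, the difference is $P[\chi(\eta-\eta^*)]$.
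Apply~\eqref{tail} and proposition~\ref{prop:P}.\ref{P1}.
\end{proof}

\subsection{Absence of the growing modes}

\begin{prop}\label{prop:unique}
Let $w$ be a solution of~\eqref{PDE} with $w(\cdot,0)=0$ and boundary values $z$.
\begin{enumerate}
\item\label{U1} If $z=0$, then $w=0$.
\item\label{U2} Let $\mu\in M_+$. If $w$ is tame, or if $\Lambda_\mu z$ is $\frac1n$ analytic, then $\Lambda_\mu z=0$ on $[0,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $w$ and $z$ by zero for $t>T$.
For real $s\ge1$, let $\tilde w(x)=\int_0^T\re^{-st}w(x,t)\D t$.
Then $\tilde w\in C^n[0,\infty)$ and
\begin{equation}\label{ODE}
\tilde w^{(n)}(x)=\mu^n\big(s\tilde w(x)+\re^{-sT}w(x,T)\big),\qquad\tilde w^{(j)}(0)=\tilde z_j(s).
\end{equation}
Indeed, the corresponding equations for the integral over $[\epsilon,T-\epsilon]$ follow from~\eqref{PDE} by integration by parts.
As $\epsilon\to0$, their right sides converge locally uniformly in $x\ge0$, which gives~\eqref{ODE}.

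For each of the $n$ roots $\mu$, put $W_\mu=\frac1n\sum_j(\mu\sigma)^{-j}\tilde w^{(j)}$, so that $\tilde w=\sum_\mu W_\mu$.
By~\eqref{ODE},
\[
W_\mu'=\mu\sigma W_\mu+\frac{\mu\sigma}{ns}\re^{-sT}w(\cdot,T),\qquad W_\mu(0)=\widetilde{\Lambda_\mu z}(s).
\]
Hence, for every $L\ge0$,
\begin{equation}\label{mode}
\widetilde{\Lambda_\mu z}(s)=\re^{-\mu\sigma L}W_\mu(L)-\frac{\mu\sigma}{ns}\re^{-sT}\int_0^L\re^{-\mu\sigma x}w(x,T)\D x .
\end{equation}

\ref{U1}.
If $z=0$, then~\eqref{mode} gives $\tilde w(L)=O(\re^{\sigma L-sT})$ as $s\to\infty$.
This is $O(\re^{-s\tau})$ for each $\tau<T$, so $w(L,\cdot)=0$ by lemma~\ref{lem:moments}.

\ref{U2}.
Taylor's formula and the equivalence of norms on polynomials of degree less than $n$ give $|f^{(j)}(L)|\le C\int_L^{L+1}(|f|+|f^{(n)}|)$ for $j<n$.
So, by~\eqref{ODE},
\[
|W_\mu(L)|\le Cs\sup_t\int_L^{L+1}|w(x,t)|\D x ,
\]
with $C$ independent of $s$ and $L$.
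If $w$ is tame, take $s$ so large that $\sigma\Re\mu>K$ and let $L\to\infty$ in~\eqref{mode}.
This gives $\widetilde{\Lambda_\mu z}(s)=O(\re^{-sT})$, and lemma~\ref{lem:moments} applies.

If $\Lambda_\mu z$ is $\frac1n$ analytic, take $L=1$.
Then~\eqref{mode} shows that $\widetilde{\Lambda_\mu z}(s)$ decays faster than every power of $s$.
A nonzero leading term $At^\gamma$ in the series would make it asymptotic to $A\Gamma(1+\gamma)s^{-1-\gamma}$.
So the series is zero.
\end{proof}

\section{Example: heat equation}\label{sec:heat}

For problem~\eqref{heat}, $M_+=\{1\}$ and the boundary condition gives $y_1=-by_0$.
Writing $g=g_1$, the D to N system reduces to $\mathrm D^{1/2}y_0-by_0=g$ with $y_0(0)=q_0(0)$, or equivalently
\begin{equation}\label{Volterra}
y_0=q_0(0)+J(by_0+g).
\end{equation}
(The term $q_0(0)/\sigma$ in $g$ carries the sign of the general formula~\cite[equation~(5.4)]{ST}, which is opposite to the sign printed in~\cite[equation~(3.9)]{ST}.)

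\begin{thm}
Suppose that $b=\sum B_ut^{u/2}$ and $g=\sum G_ut^{u/2}$ are $\frac12$ analytic.
Define
\[
Y_0=q_0(0),\qquad Y_{u+1}=\epsilon_u\Big(G_u+\sum_{l=0}^uY_lB_{u-l}\Big),\qquad\epsilon_u=\frac{\Gamma(1+u/2)}{\Gamma(3/2+u/2)},
\]
and put $f_U=\sum_{u=0}^UY_ut^{u/2}$ and $q_U=Q[(f_U,-bf_U)]$.
Then each $q_U$ satisfies the heat equation and the initial condition, and $q_U$ converges uniformly on $\Omega$ to a bounded solution $q$ of problem~\eqref{heat}.
Also $bq_U(0,\cdot)+\partial_xq_U(0,\cdot)\to0$ uniformly on $[0,T]$.
No other solution is tame or has $\frac12$ analytic boundary values.
\end{thm}

\begin{proof}
Choose $r'>r>T$ with $\|b\|_{r'}$ and $\|g\|_{r'}$ finite, and let $A_u=\max_{l\le u}|Y_l|(r')^{l/2}$.
Because $\epsilon_u\to0$, for large $u$ we have
\[
|Y_{u+1}|(r')^{(u+1)/2}\le\epsilon_u\sqrt{r'}\,\big(\|g\|_{r'}+\|b\|_{r'}A_u\big)\le\max(1,A_u).
\]
So $A_u$ is bounded, $y_0=\sum Y_ut^{u/2}$ has $\|y_0\|_r<\infty$, and $y_0$ solves~\eqref{Volterra} term by term.
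The difference $d$ of two continuous solutions of~\eqref{Volterra} satisfies $|d|\le\|b\|_\infty^lJ^l|d|$ for every $l$, and the right side tends to zero.
Hence $y=(y_0,-by_0)$ is the only solution of the D to N system.

Theorems~\ref{thm:main} and~\ref{thm:unique}, whose proofs do not use this section, give the existence and unicity of $q=Q[y]$.
The claims about $q_U$ follow from propositions~\ref{prop:P}.\ref{P2} and~\ref{prop:Q}, because $y_0-f_U$ and $b(y_0-f_U)$ have no terms with $u\le U$ and tend to zero in $\|\cdot\|_r$.
\end{proof}

\section{General existence, convergence and unicity}\label{sec:general}

\begin{thm}\label{thm:main}
Suppose that the D to N system has a solution $y$ given by power series in $t^{1/n}$ that converge for $0\le t<\varrho$, where $T<\varrho<\infty$.
Let $y_U$ be the vector of partial sums over $u\le U$, and put $q=Q[y]$ and $q_U=Q[y_U]$.
\begin{enumerate}
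\item\label{M1} The function $q$ is a bounded solution of IdBVP~\eqref{IdBVP}, with boundary values $y$. Each $q_U$ is continuous on $\Omega$ and satisfies~\eqref{PDE} and~\eqref{IC}.
\item\label{M2} For all integers $\alpha,\beta\ge0$ and every $\kappa>(T/\varrho)^{1/n}$,
\[
\sup_\Omega\big|\partial_t^\alpha\partial_x^\beta(q-q_U)\big|=O(\kappa^U)\qquad\text{as }U\to\infty .
\]
In particular, $q_U\to q$ uniformly on $\Omega$.
\item\label{M3} For each $k$, both $\sum_jb_{kj}(y_U)_j$ and $\sum_jb_{kj}\partial_x^jq_U(0,\cdot)$ converge to $h_k$ uniformly on $[0,T]$.
\end{enumerate}
\end{thm}

\begin{proof}
By propositions~\ref{prop:Q}.\ref{Q1} and~\ref{prop:P}.\ref{P2}, $q$ and $q_U$ are bounded and continuous, are smooth for $t>0$, and satisfy~\eqref{PDE} and~\eqref{IC}.
By lemma~\ref{lem:system}, $\Lambda_\mu(\chi y-\bv)=0$ on $[0,T]$ for all $\mu\in M_+$.
So proposition~\ref{prop:P}.\ref{P3} gives $\partial_x^jq(0,t)=v_j(t)+(y_j-v_j)(t)=y_j(t)$ for $0<t\le T$.
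At $t=0$ the same holds by~\eqref{IC}.
As $y$ satisfies the boundary conditions, statement~\ref{M1} follows.

Choose $T<r<r'<\varrho$ with $(r/r')^{1/n}\le\kappa$.
Then $\|y-y_U\|_r\le\kappa^U\|y\|_{r'}$.
Proposition~\ref{prop:Q}.\ref{Q2}, with any $m\ge\alpha+\beta/n+2$ and $U\ge nm$, gives statement~\ref{M2}.
Statement~\ref{M3} follows because the $b_{kj}$ are bounded.
\end{proof}

\begin{thm}\label{thm:unique}
In the setting of theorem~\ref{thm:main}, let $p$ be a solution of IdBVP~\eqref{IdBVP} that is tame or has $\frac1n$ analytic boundary values.
Then its boundary values $y^*$ solve the D to N system, and $y^*=y$ implies $p=q$.

Consequently, if $y$ is the only solution of the D to N system, then $p=q$, and $q_U\to p$ uniformly on $\Omega$.
If $y$ is known to be the only solution merely within some class of functions, the same holds for every such $p$ with $y^*$ in that class.
\end{thm}

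\begin{proof}
Let $\mu\in M_+$.
The solution $w=p-v$ of~\eqref{PDE} vanishes at $t=0$ and has boundary values $y^*-\bv$.
If $p$ is tame, then so is $w$.
If $y^*$ is $\frac1n$ analytic, then so is $\Lambda_\mu(y^*-\bv)$, because $\Lambda_\mu\bv=\Lambda_\mu y$ by lemma~\ref{lem:system}.
In either case, proposition~\ref{prop:unique}.\ref{U2} gives $\Lambda_\mu(y^*-\bv)=0$.
By lemma~\ref{lem:system}, together with~\eqref{IC} and~\eqref{dBC}, $y^*$ solves the D to N system.
If $y^*=y$, apply proposition~\ref{prop:unique}.\ref{U1} to $p-q$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} contains~\cite[theorem~5.3]{ST}, and theorems~\ref{thm:main} and~\ref{thm:unique} together contain~\cite[theorem~5.2]{ST}.
The convergence is stronger than stated there: it is uniform in $x$ for every $n$ and $a$, it extends to all derivatives of the error, and its rate is explicit.
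As in~\cite{ST}, solvability of the general D to N system, by series with radius of convergence greater than $T$, is a hypothesis.
The following remarks explain how the two sets of statements correspond.

\begin{rmk}\label{rmk:sequential}
In~\cite{ST}, the operator $\mathrm D^{l/n}$ in~\eqref{system} is written as the sequential derivative $(\mathrm D^{1/n})^l$.
The derivation there takes the intermediate derivatives of the boundary values to be absolutely continuous and zero at $t=0$; see~\cite[\S4.3]{ST}.
For such functions, the identity $J\mathrm D^{1/n}f=f-f(0)$ gives
\[
J^l(\mathrm D^{1/n})^lf=f-f(0)=J^l\mathrm D^{l/n}f .
\]
So the two derivatives, and the two systems, coincide.
These functions may be taken as the class in theorem~\ref{thm:unique}.

If one drops that convention and lets $\mathrm D^{1/n}$ act termwise on power series, then~\cite[theorem~5.2]{ST} still follows.
Suppose that $y$ is the only $\frac1n$ analytic solution of the sequential system, and that a solution $p$ has $\frac1n$ analytic boundary values $y^*$.
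Then $g_\mu=\mathcal D_\mu\bv$ is $\frac1n$ analytic and, by~\eqref{integrated}, so is $\Lambda_\mu\bv$.
The proof of theorem~\ref{thm:unique} gives $\Lambda_\mu y^*=\Lambda_\mu\bv$.
Applying $(\mathrm D^{1/n})^{n-1}$ and using~\eqref{integrated} for $\bv$, we find that $y^*$ solves the sequential system.
Thus $y=y^*$, so $y$ solves~\eqref{system} and both theorems apply.
\end{rmk}

\begin{rmk}
Unicity is asserted in~\cite{ST} among solutions that are Schwartz in $x$ at each time and meet the criteria of the theorem.
Theorem~\ref{thm:unique} covers every solution whose boundary values meet the analyticity criterion, with no condition at infinity.
It also covers every solution obeying the global relation
\[
\hat q(\la;t)=\re^{-a\la^nt}\Big(\hat q_0(\la)-\sum_jc_j(\la)\int_0^t\re^{a\la^n\tau}\partial_x^jq(0,\tau)\D\tau\Big),
\]
from which the proof in~\cite{ST} starts.
Indeed, integration by parts bounds the right side by $C/(1+|\la|)$ for real $\la$, uniformly in $t$.
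So $q(\cdot,t)$ is bounded in $L_2$, and $q$ is tame.
Some restriction is necessary, because Tychonoff's even null solution of the heat equation~\cite{Tyc} solves problem~\eqref{heat} with $b=0$ and $q_0=0$.
\end{rmk}

\begin{rmk}\label{rmk:corner}
At the corners of $\Omega$, the integrals in~\eqref{Q} invert a Fourier transform at a jump.
For example, at $(0,T)$ the term discarded in the proof of proposition~\ref{prop:Q}.\ref{Q1} equals $-|M_-|\eta_0(T)/(2n)$.
The convergence theorem must therefore refer to the continuous extension of~\eqref{Q}.
For the same reason, we neither claim nor use uniform convergence of those integrals on $\Omega$, which is stated in~\cite[proposition~2.2 and theorem~3.1]{ST} but is not part of the general theorems.
\end{rmk}

\appendix

\section{Laplace transforms with exponential decay}\label{sec:app}

The following lemma and its proof are classical; compare~\cite[lemma~4.1.1]{Paz}.

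\begin{lem}\label{lem:moments}
Let $f$ be piecewise continuous and polynomially bounded on $[0,\infty)$, and continuous on $[0,\tau]$.
If $\tilde f(s)=O(\re^{-s\tau})$ as $s\to+\infty$ through real values, then $f=0$ on $[0,\tau]$.
\end{lem}

\begin{proof}
For $0<t<\tau$, expanding the exponential gives
\[
\int_0^\infty f(r)\Big[1-\exp\big(-\re^{s(t-r)}\big)\Big]\D r=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\re^{lst}\tilde f(ls).
\]
As $s\to\infty$, the left side tends to $\int_0^tf$ by dominated convergence.
The right side is bounded by $C\big(\exp(\re^{s(t-\tau)})-1\big)$, which tends to zero.
So $\int_0^tf=0$ for all $t<\tau$.
\end{proof}

\end{document}
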